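\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\renewcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\sys}[1]{\mathsf{#1}}
\newcommand{\imp}{\rightarrow}
\newcommand{\HA}{\sys{HA}}
\newcommand{\IPC}{\sys{IPC}}
\newcommand{\iSL}{\sys{iSL}}
\newcommand{\PL}{\sys{PL}}
\newcommand{\TPL}{\sys{TPL}}
\newcommand{\PLS}{\sys{PLS}}
\newcommand{\TNNIL}{\sys{TNNIL}}
\newcommand{\T}{\mathcal T}
\newcommand{\sees}{\rightsquigarrow}
\newcommand{\st}{\mathrm{st}}

\begin{document}
\title{Interpolation in the provability logic of Heyting Arithmetic:
failure in general, uniform over $\Sigma_1$-sentences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Interpolation in the provability logic of Heyting Arithmetic}
\institute{}
\maketitle

\begin{abstract}
We show that the provability logic of Heyting Arithmetic $\HA$ lacks Craig interpolation. A single shared variable ranging over arbitrary sentences suffices for a counterexample. In contrast, if the shared atoms range over $\Sigma_1$-sentences, then uniform interpolants exist and can be computed. In particular, the $\Sigma_1$-provability logic of $\HA$ has uniform interpolation. The proofs use a semantics of trees over finite models of intuitionistic Strong L\"ob logic. This semantics also gives Solovay's second theorem for $\HA$: the true provability logic is decidable, and is obtained by adding reflection and excluded middle. It lacks interpolation too.

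\keywords{Intuitionistic provability logic, Heyting Arithmetic, Craig interpolation, Uniform interpolation, Kripke semantics.}
\end{abstract}

\section{Introduction}

Solovay's two theorems~\cite{Sol76} describe the modal principles of provability in Peano Arithmetic $\sys{PA}$. The principles that $\sys{PA}$ can verify form G\"odel-L\"ob logic $\sys{GL}$, and the true ones are obtained by adding the reflection axiom $\Box\varphi\imp\varphi$. The logic $\sys{GL}$ has Craig interpolation~\cite{Smo78}. It even has uniform interpolation~\cite{Sha93,Vis96}, where the interpolant depends only on one side of the implication and on the shared variables.

The corresponding questions for Heyting Arithmetic $\HA$ are much harder~\cite{BekVis06}. Its provability logic properly extends $\sys{iGL}$, the intuitionistic version of $\sys{GL}$, because $\HA$ verifies some of its own admissible rules~\cite{Vis02,Iem03}. Ardeshir and Mojtahedi~\cite{ArdMoj18} determined the $\Sigma_1$-provability logic of $\HA$, in which atoms range over $\Sigma_1$-sentences, by reducing it to intuitionistic Strong L\"ob logic $\iSL$. Visser and Zoethout~\cite{VisZoe19} gave a second proof. For arbitrary sentences, Mojtahedi gives an axiomatisation and a decision procedure in a preprint~\cite{Moj22}. He also characterised the \emph{true} principles of provability in $\HA$, but only for $\Sigma_1$-sentences~\cite{Moj21}.

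Meanwhile, a proof theory of intuitionistic provability logics has been developed, with interpolation as one of its goals. Shillito, van der Giessen, Gor\'e and Iemhoff~\cite{SGGI23} designed a strongly terminating sequent calculus for $\iSL$ partly for this purpose. Uniform interpolation for $\iSL$ was then proved syntactically by F\'er\'ee et al.~\cite{FGGS24} and semantically by Visser and Litak~\cite{VisLit24}. Fixed points and Beth definability are known for $\sys{iGL}$ and related systems~\cite{IJZ05}. These results concern approximations to, or relatives of, the provability logic of $\HA$. As far as we know, interpolation has remained open for that logic itself, and also for its $\Sigma_1$-version.

Here, we settle both questions. With $w:=\neg r\lor\neg\neg r$, the implication
\[
(p\leftrightarrow w)\land\Box(p\leftrightarrow w)\;\imp\;
\Big(\Box((q\imp p)\imp p)\imp\Box(p\lor(p\imp q))\Big)
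\]
belongs to the provability logic of $\HA$ and has no interpolant. To locate the cause, we work with two sorts of atoms: \emph{variables} for arbitrary sentences and \emph{parameters} for $\Sigma_1$-sentences. Our results are as follows.

First, Craig interpolation fails with one shared variable, whatever the sorts of the other atoms (Theorem~\ref{thm:fail}). So the method of extracting interpolants from sequent proofs cannot be extended from $\iSL$ to the provability logic of $\HA$.
Second, if only parameters are shared, then computable uniform interpolants exist, again whatever the sorts of the other atoms (Theorem~\ref{thm:ui}).
Third, we prove Solovay's second theorem for $\HA$ and arbitrary sentences (Theorem~\ref{thm:true}), and show that interpolation fails for every logic between the provability logic and the true provability logic (Theorem~\ref{thm:failtrue}).
Classically, failure of interpolation is known for certain relative provability logics~\cite{Bek89}, but not for $\sys{GL}$ itself.

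Our main tool is a Kripke semantics for which we prove arithmetical soundness and completeness. We do not assume the results of~\cite{Moj22}. However, the idea of reducing arbitrary sentences to $\Sigma_1$-sentences by a propositional substitution comes from there, and the decidability of the provability logic, which we obtain along the way, is Mojtahedi's result.

Section~\ref{sec:prelim} gives the definitions and the arithmetical theorems that we use. Section~\ref{sec:tools} develops finite descriptions of our models, and Section~\ref{sec:complete} proves soundness and completeness. Sections~\ref{sec:fail}, \ref{sec:ui} and~\ref{sec:true} contain the three results above.

\section{Preliminaries}\label{sec:prelim}

We fix the language, its arithmetical reading, and its Kripke semantics.

\subsection{Syntax}

There are countably many \emph{variables} and countably many \emph{parameters}, together called \emph{atoms}. Formulae are built from atoms and $\bot$ using $\land$, $\lor$, $\imp$ and $\Box$. A \emph{$\Sigma$-formula} is a parameter or a formula $\Box\varphi$. We write $\Phi_\Sigma$ for the set of $\Sigma$-formulae in a set $\Phi$. When we read a formula in intuitionistic propositional logic $\IPC$, its variables and its outermost $\Sigma$-subformulae act as letters.

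A formula is $\TNNIL$ if, for each of its subformulae $\varphi\imp\psi$, every implication in $\varphi$ lies within a boxed subformula of $\varphi$. The logic $\iSL$ is $\sys{iGL}$ extended with $\varphi\imp\Box\varphi$.

\subsection{Arithmetical semantics}

A \emph{realisation} $(\cdot)^*$ sends variables to arithmetical sentences and parameters to $\Sigma_1$-sentences. It commutes with the connectives and reads $\Box$ as provability in $\HA$.

\begin{definition}
$\PL$ is the set of formulae $\varphi$ with $\HA\vdash\varphi^*$ for all realisations. $\TPL$ is the set of formulae $\varphi$ with $\mathbb N\models\varphi^*$ for all realisations. $\PLS$ is the closure under modus ponens of $\PL$ and all formulae $\Box\varphi\imp\varphi$ and $\varphi\lor\neg\varphi$.
\end{definition}

The parameter-free parts of $\PL$ and $\TPL$ are the provability logic and the true provability logic of $\HA$. The variable-free part of $\PL$ is the $\Sigma_1$-provability logic of $\HA$.

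The set $\PL$ contains $\sys{iGL}$ and $\sigma\imp\Box\sigma$ for all $\Sigma$-formulae $\sigma$, and is closed under modus ponens and necessitation. Both $\PL$ and $\TPL$ are closed under substitution for variables. As $\HA$ is sound, $\PLS\subseteq\TPL$, and $\Box\varphi\in\PL$ implies $\varphi\in\PL$.

We import three theorems from arithmetic. For the first, write $\varphi\rhd\psi$ if, for every realisation, $\HA$ proves the statement ``for all $\Sigma_1$-sentences $S$, if $\HA\vdash S\imp\varphi^*$ then $\HA\vdash S\imp\psi^*$''. Its short proof is recalled in the Appendix.

\begin{theorem}[de Jongh and Visser, see \cite{Vis02,Iem03,LitVis18}]\label{thm:pres}
\begin{enumerate}[(P1)]
\item If $\varphi\rhd\psi$ then $\Box\varphi\imp\Box\psi\in\PL$.
\item If $\varphi\rhd\psi$ then $(\varphi\lor\chi)\rhd(\psi\lor\chi)$, and $(\sigma\imp\varphi)\rhd(\sigma\imp\psi)$ for every conjunction $\sigma$ of $\Sigma$-formulae.
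\item $\varphi\rhd\Box\varphi$.
\item Let $\varepsilon=\varepsilon_1\lor\dots\lor\varepsilon_n$ with $n\geq0$, and let $\eta=\varepsilon\imp\delta$. Then $(\eta\imp\varepsilon)\rhd\bigvee_j\varepsilon_j'$, where $\varepsilon_j'$ is $\varepsilon_j$ if this is a $\Sigma$-formula, and $\eta\imp\varepsilon_j$ otherwise.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ardeshir and Mojtahedi \cite{ArdMoj18}]\label{thm:AM}
A variable-free $\TNNIL$ formula is in $\PL$ iff it is a theorem of $\iSL$.
\end{theorem}

\begin{theorem}[Mojtahedi \cite{Moj21}]\label{thm:hard}
A variable-free formula is in $\TPL$ iff it is in $\PLS$.
\end{theorem}

Theorem~\ref{thm:hard} is used only in Section~\ref{sec:true}.

\subsection{Kripke semantics}

\begin{definition}
A \emph{base} $K=(K,\preceq,R,V)$ consists of a finite poset of \emph{labels}, an irreflexive relation $R\subseteq{\preceq}$ such that $k'\preceq k\mathrel Rl\preceq l'$ implies $k'\mathrel Rl'$, and a monotone map $V$ from labels to sets of parameters.
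\end{definition}

Thus a base is a finite Kripke model of $\iSL$ in the sense of~\cite{SGGI23}, in which every set $R(k)=\{l:k\mathrel Rl\}$ is an upset.

A \emph{tree over $K$} is a finite rooted tree whose nodes carry labels that weakly increase away from the root. We write $\ell(T)$ for the root label of $T$. For an upset $U\subseteq K$, we say that $T$ is \emph{over $U$} if $\ell(T)\in U$. A \emph{subtree} consists of a node and all its descendants. A \emph{decoration} gives each node a set of variables, again weakly increasing away from the root.

\begin{definition}
A \emph{tree model} $(K,\T)$ consists of a base and a set $\T$ of decorated trees over $K$ which is closed under subtrees and has the \emph{extension property}: if $k\in K$, $n\geq0$, and $T_1,\dots,T_n\in\T$ satisfy $k\preceq\ell(T_i)$, then some tree in $\T$ has root label $k$ and immediate subtrees $T_1,\dots,T_n$.
\end{definition}

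By the extension property, every tree over $K$ has a decoration in $\T$. The \emph{full model} on $K$ contains all decorated trees. For $T\in\T$, forcing is defined as usual for $\bot$, $\land$ and $\lor$, and otherwise as follows:
\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}l}
$T\Vdash p$ & if & the variable $p$ decorates the root of $T$\\
$T\Vdash s$ & if & the parameter $s$ is in $V(\ell(T))$\\
$T\Vdash\varphi\imp\psi$ & if & every subtree of $T$ that forces $\varphi$ forces $\psi$\\
$T\Vdash\Box\varphi$ & if & every tree in $\T$ over $R(\ell(T))$ forces $\varphi$.
\end{tabular}
\end{center}
Forcing persists to subtrees. Whether $T$ forces a $\Sigma$-formula $\sigma$ depends only on $k=\ell(T)$, so we also write $k\Vdash\sigma$. This is monotone in $k$.

The extension property is a labelled version of the one that characterises the admissible rules of $\IPC$~\cite{Ghi99,Iem01}. When a new root is added, its label fixes its parameters, while its variables may be constrained by the trees above it. This difference lies behind both interpolation results.

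\section{Patterns, cells and runs}\label{sec:tools}

Patterns describe which trees lie over an upset of labels. Cells describe how those trees may be decorated.

\subsection{Patterns}

Let $\Delta$ be a finite set of $\Sigma$-formulae. A \emph{$\Delta$-pattern} is a finite rooted tree whose nodes carry weakly increasing subsets of $\Delta$. If $\pi$ carries $a$ at its root and has immediate subtrees $\pi_1,\dots,\pi_n$, put
\[
\beta(\pi):=\bigwedge a\imp\Big(\bigvee(\Delta\setminus a)\lor\bigvee_i\beta(\pi_i)\Big),
\]
omitting the antecedent if $a$ is empty. These are the subframe formulae from the theory of $\sys{NNIL}$~\cite{VBJR95,IJY21}. By induction on $\pi$, in any intuitionistic Kripke model that interprets the members of $\Delta$ by upsets:
\begin{quote}
$(\ast)$ $\beta(\pi)$ fails at $x$ iff there is an order-preserving map $g$ from $\pi$ to the points $\geq x$ such that each $g(y)$ forces exactly those members of $\Delta$ that $y$ carries.
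\end{quote}

In a tree model, the \emph{pattern of} a tree is obtained by replacing each label by the set of members of $\Delta$ that it forces. We say that $\pi$ \emph{occurs} in an upset $U$ if it is the pattern of some tree over $U$. A pattern is \emph{reduced} if its sets strictly increase along edges and no two sibling subtrees are isomorphic. There are finitely many reduced $\Delta$-patterns.

\begin{lemma}\label{lem:pattern}
Let $U$ be an upset in a tree model $(K,\T)$.
\begin{enumerate}[(a)]
\item All trees in $\T$ over $U$ force $\beta(\pi)$ iff $\pi$ does not occur in $U$.
\item For every $\pi$ there is a reduced $\pi^\circ$, depending only on $\pi$, that occurs in $U$ iff $\pi$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If a tree over $U$ refutes $\beta(\pi)$, then the map from $(\ast)$ followed by $\ell$ gives an occurrence of $\pi$. Conversely, a tree over $U$ with pattern $\pi$ has a decoration in $\T$, which refutes $\beta(\pi)$ by $(\ast)$.

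(b) Repeatedly merge a node into its parent if they carry the same set, or delete one of two isomorphic sibling subtrees. At each step, there are maps in both directions between the old and the new pattern that preserve the order and the sets carried.
\qed
\end{proof}

The next lemma is a semantic form of the $\TNNIL$ approximation of~\cite{Vis02,ArdMoj18}.

\begin{lemma}\label{lem:tnnil}
For every variable-free $\varphi$ there is a variable-free $\TNNIL$ formula $\varphi^+$ such that the following are equivalent for all tree models $(K,\T)$ and upsets $U$:
(i) all trees in $\T$ over $U$ force $\varphi$;
(ii) all trees in $\T$ over $U$ force $\varphi^+$;
(iii) $\varphi^+$ holds throughout $U$ in the $\iSL$-model $K$.
\end{lemma}

\begin{proof}
We use induction on modal depth. Obtain $\varphi'$ by replacing each outermost $\Box\psi$ in $\varphi$ by $\Box\psi^+$. By the induction hypothesis for the upsets $R(k)$, the formulae $\Box\psi$ and $\Box\psi^+$ are forced by the same labels, and these are the points at which $\Box\psi^+$ holds in the $\iSL$-model $K$.

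Let $\Delta$ be the set of outermost $\Sigma$-subformulae of $\varphi'$. A tree forces $\varphi'$ iff its $\Delta$-pattern, read as a Kripke model of $\IPC$, forces $\varphi'$ at the root. Let $\varphi^+$ be the finite conjunction of the $\beta(\pi^\circ)$, for the patterns $\pi$ that refute $\varphi'$. Then (i) says that no such $\pi$ occurs in $U$. So does (ii), by Lemma~\ref{lem:pattern}, and so does (iii), by $(\ast)$ applied to $(K,\preceq)$.
\qed
\end{proof}

\subsection{Cells and runs}

Let $\Phi$ be a finite set of formulae closed under subformulae. A \emph{type} is a set $t\subseteq\Phi$ that omits $\bot$, is closed under modus ponens, and contains a conjunction (disjunction) from $\Phi$ iff it contains both (at least one) of its components. A type $t$ \emph{fits} a set $I\subseteq\Phi$ if $t\subseteq I$, and every implication $\chi\imp\delta$ in $I\setminus t$ has $\chi\in t$ and $\delta\notin t$. Every type fits itself. The intersection of no types is $\Phi$.

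\begin{definition}
Let $X$ be a set of types and $b(X):=(\bigcap X)_\Sigma$. A type $t\in X$ is \emph{basic} in $X$ if $t_\Sigma=b(X)$. We call $X$ a \emph{cell} if for every $Y\subseteq X$ some basic type of $X$ fits $\bigcap Y$. We write $X\sees X'$ if $X\supseteq X'$ and $\chi\in\bigcap X'$ whenever $\Box\chi\in b(X)$.
\end{definition}

Cells are non-empty. If $X\supseteq X'$ then $b(X)\subseteq b(X')$. Hence $X_0\supseteq X\sees X'\supseteq X_1$ implies $X_0\sees X_1$.

Suppose that each label $k$ of a base is assigned a cell $X_k$. A \emph{run} on a tree gives each node, with label $k$ say, a basic type of $X_k$ that fits the intersection of the types of its children.

\begin{definition}
The assignment $k\mapsto X_k$ is a \emph{$\Phi$-system} if:
\begin{enumerate}[(S1)]
\item $k\preceq l$ implies $X_k\supseteq X_l$, and $b(X_k)$ and $V(k)$ contain the same parameters from $\Phi$;
\item $k\mathrel Rl$ implies $X_k\sees X_l$;
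\item if $\Box\chi\in\Phi\setminus b(X_k)$, then some run on a tree over $R(k)$ omits $\chi$ at the root.
\end{enumerate}
\end{definition}

In a tree model, the \emph{type of} a tree is the set of members of $\Phi$ that it forces.

\begin{lemma}\label{lem:system}
\begin{enumerate}[(a)]
\item In a tree model $(K,\T)$, let $X_k$ be the set of types of the trees $T\in\T$ with $k\preceq\ell(T)$. This is a $\Phi$-system, $b(X_k)=\{\sigma\in\Phi_\Sigma:k\Vdash\sigma\}$, and the types of the subtrees of any $T\in\T$ form a run.
\item Given a $\Phi$-system on $K$, let $\T$ consist of the trees over $K$ decorated with the variables in the types of some run. Then $(K,\T)$ is a tree model, and the type of each such tree is the root type of its run. In particular, $b(X_k)=\{\sigma\in\Phi_\Sigma:k\Vdash\sigma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The type of a tree fits the intersection of the types of its immediate subtrees. So $X_k$ is a cell by the extension property. The rest follows from the definition of forcing.

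(b) The extension property holds by (S1) and the definition of a cell. We show by induction on $\chi\in\Phi$, for all runs at once, that $\chi$ is forced iff it is in the root type. Atoms, $\bot$, $\land$ and $\lor$ are immediate. If $\chi\imp\delta$ is in the root type, then it is in all types of the run, and these are closed under modus ponens. If it is not, take a node whose type omits it while the types of its children contain it. The type of that node contains $\chi$ and omits $\delta$. Finally, the case of $\Box\chi$ is given by (S2) and (S3).
\qed
\end{proof}

\section{Tree models characterise $\PL$}\label{sec:complete}

We first extract a system from any formula outside $\PL$. We then turn any system into an arithmetical counterexample.

\subsection{From theories to systems}

A \emph{theory} is a set of formulae that contains $\PL$ and is closed under modus ponens. It is \emph{prime} if it omits $\bot$ and has the disjunction property. It is \emph{stable} if it contains $\psi$ whenever it contains some $\varphi$ with $\varphi\rhd\psi$. By (P1), the theory $\Box^{-1}\Gamma:=\{\varphi:\Box\varphi\in\Gamma\}$ is stable for every theory $\Gamma$. In particular, $\PL=\Box^{-1}\PL$ is stable. By (P3), a stable theory $\Gamma$ is included in $\Box^{-1}\Gamma$.

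\begin{lemma}\label{lem:stable}
If $\Gamma$ is stable and $\Pi\supseteq\Gamma$ is prime, then there is a stable prime $\Omega$ with $\Gamma\subseteq\Omega\subseteq\Pi$ and $\Omega_\Sigma=\Pi_\Sigma$.
\end{lemma}

\begin{proof}
The theory $\Gamma'$ generated by $\Gamma\cup\Pi_\Sigma$ is stable by the second half of (P2). By Zorn's lemma, take a minimal prime $\Omega$ with $\Gamma'\subseteq\Omega\subseteq\Pi$. Let $\varphi\in\Omega$ and $\varphi\rhd\psi$. There is $\chi\notin\Omega$ with $\varphi\lor\chi\in\Gamma'$. Otherwise $\Gamma'$ would extend to a prime theory omitting all such disjunctions, and this theory would be properly included in $\Omega$. By (P2) we get $\psi\lor\chi\in\Gamma'$, so $\psi\in\Omega$.
\qed
\end{proof}

Fix $\Phi$ as above. For a stable prime $\Omega$, let
\[
X(\Omega):=\{\Pi\cap\Phi:\Pi\supseteq\Omega\text{ is prime}\},
\]
so that $b(X(\Omega))=\Omega\cap\Phi_\Sigma$. The next proof follows Iemhoff's construction of tight predecessors~\cite{Iem01,Iem03}.

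\begin{lemma}\label{lem:cell}
$X(\Omega)$ is a cell.
\end{lemma}

\begin{proof}
Let $\Pi_1,\dots,\Pi_m\supseteq\Omega$ be prime, and let $\Theta$ be their intersection, which is the set of all formulae if $m=0$. Let $J$ consist of the formulae outside $\Theta$ and the $\Sigma$-formulae outside $\Omega$. Let $\Gamma$ be generated by $\Omega$ and all $\varepsilon\imp\delta$ with $\varepsilon\in J$ and $\delta\in\Theta$.

We claim that $\Gamma$ contains no finite disjunction of members of $J$. Otherwise, collecting the formulae involved, we find $\varepsilon_1,\dots,\varepsilon_n\in J$ and $\delta\in\Theta$ with $\eta\imp\varepsilon\in\Omega$, where $\varepsilon=\bigvee_j\varepsilon_j$ and $\eta=\varepsilon\imp\delta$. By (P4), some $\varepsilon_j'$ is in $\Omega\subseteq\Theta$. If $\varepsilon_j$ is a $\Sigma$-formula, this contradicts $\varepsilon_j\in J$. If it is not, then $\eta\imp\varepsilon_j\in\Theta$ and $\eta\in\Theta$, so $\varepsilon_j\in\Theta$. This again contradicts $\varepsilon_j\in J$.

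Let $\Pi\supseteq\Gamma$ be maximal among the theories containing no such disjunction. Then $\Pi$ is prime, $\Pi\subseteq\Theta$ and $\Pi_\Sigma=\Omega_\Sigma$. Every prime theory properly extending $\Pi$ meets $J$, and therefore includes $\Theta$. If $\chi\imp\delta\in\Theta\setminus\Pi$, then some prime extension of $\Pi$ contains $\chi$ and omits $\delta$. It does not include $\Theta$, so it is $\Pi$ itself. Hence $\Pi\cap\Phi$ is basic and fits $\Theta\cap\Phi$.
\qed
\end{proof}

The \emph{canonical base} has the cells $X(\Omega)$ as labels. Put $X\preceq X'$ if $X\supseteq X'$, put $X\mathrel RX'$ if $X\sees X'$ and $X\neq X'$, and let $V(X)$ be the set of parameters in $b(X)$. We assign to each label the cell that it is.

\begin{proposition}\label{prop:canon}
This is a $\Phi$-system. Every $\varphi\in\Phi\setminus\PL$ is omitted at the root of some run.
\end{proposition}

\begin{proof}
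We first prove a claim. If $\Gamma$ is stable and $\Pi\supseteq\Gamma$ is prime, then $\Pi\cap\Phi$ is the root type of a run on a tree with root label $X(\Omega)$, for some $\Omega$ as in Lemma~\ref{lem:stable}.

We use induction on $|\Phi\setminus\Pi|$. Choose $\Omega$ by that lemma. For each $\chi\imp\delta\in\Phi\setminus\Pi$ with $\chi\notin\Pi$, choose a prime $\Pi'\supseteq\Pi$ containing $\chi$ and omitting $\delta$. Apply the induction hypothesis to $\Omega$ and $\Pi'$. The resulting trees have root labels $\succeq X(\Omega)$, and $\Pi\cap\Phi$ fits the intersection of their root types. Joining them under a new root proves the claim.

Conditions (S1) and (S2) hold by definition. For (S3), let $\Box\chi\in\Phi\setminus\Omega$. By L\"ob's axiom, $\Box\chi\imp\chi\notin\Box^{-1}\Omega$. So some prime $\Pi\supseteq\Box^{-1}\Omega$ contains $\Box\chi$ and omits $\chi$. The claim gives a run omitting $\chi$ with root label $X(\Omega')$, where $\Omega\subseteq\Box^{-1}\Omega\subseteq\Omega'$ and $\Box\chi\in\Omega'$. Thus $X(\Omega)\mathrel RX(\Omega')$.

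For the last assertion, apply the claim to $\PL$ and a prime theory omitting $\varphi$.
\qed
\end{proof}

By Lemma~\ref{lem:system}(b), every formula valid in all tree models is therefore in $\PL$. We use this to obtain the converse for variable-free formulae.

\begin{lemma}\label{lem:varfree}
Every variable-free $\varphi\in\PL$ is valid in all tree models.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tnnil}, $\Box\varphi\imp\Box\varphi^+$ is valid in all tree models, so it is in $\PL$. Hence $\Box\varphi^+\in\PL$, and so $\varphi^+\in\PL$. By Theorem~\ref{thm:AM}, $\varphi^+$ holds throughout every base. Now apply Lemma~\ref{lem:tnnil} with $U=K$.
\qed
\end{proof}

\subsection{From systems to substitutions}\label{sec:subst}

Fix a $\Phi$-system on a base $K$. We define its variables in terms of fresh parameters. The construction plays the role of Ghilardi's projective unifiers~\cite{Ghi99} and of their relative versions in~\cite{Moj22}.

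Let $K^+$ consist of the pairs $(k,t)$ with $t$ basic in $X_k$. Put $(k,t)\preceq(l,t')$ if $k\prec l$, or if $k=l$ and $t\subseteq t'$. Put $(k,t)\mathrel R(l,t')$ if $k\mathrel Rl$. Take a fresh parameter $s_\lambda$ for each $\lambda\in K^+$. For $\kappa=(k,t)$, let
\[
V(\kappa):=(V(k)\cap\Phi)\cup\{s_\lambda:\lambda\preceq\kappa\}.
\]
This is a base. We work in the tree model of all trees over $K^+$ with empty decoration.

For $\kappa=(k,t)$ and each intersection $I$ of types from $X_k$, choose a basic type $f(\kappa,I)$ of $X_k$ that fits $I$. Choose $t$ itself whenever it fits $I$. For other sets $I$, leave $f(\kappa,I)$ undefined.

We assign a type $\rho(T)$ to every tree by recursion. Let $T$ have root label $\kappa$ and immediate subtrees $T_1,\dots,T_n$, and put $I(T):=\bigcap_i\rho(T_i)$. Then
\[
\rho(T):=\begin{cases}
I(T)&\text{if $\ell(T_i)=\kappa$ and $\rho(T_i)=I(T)$ for some $i$,}\\
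f(\kappa,I(T))&\text{otherwise.}
\end{cases}
\]
We call the first case the \emph{copying clause}. If we keep only the first components of the labels, then $\rho$ gives a run of the system on $K$.

Moreover, \emph{every} run arises in this way. Given a run, relabel each node that has label $k$ and type $t$ by $(k,t)$. This gives a tree over $K^+$. By induction from the leaves, $\rho$ assigns $t$ to that node, whichever clause applies.

A \emph{state} is a pair $(\kappa,a)$ with $\kappa\in K^+$ and $a\subseteq\Phi$. States are ordered componentwise. Let $\st(T):=(\ell(T),\rho(T))$, which weakly increases on passing to subtrees.

\begin{lemma}\label{lem:define}
For every state $z$ there is a box-free formula $\gamma_z$ in the parameters $s_\lambda$ such that $T\Vdash\gamma_z$ iff $\st(T)\geq z$.
\end{lemma}

\begin{proof}
We use downward induction on $z=(\kappa,a)$. For $\chi\in\Phi$ and $I\subseteq\Phi$, put
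\begin{align*}
\varepsilon&:=\bigvee_{z'>z}\gamma_{z'},\qquad
\varepsilon_\chi:=\varepsilon\imp\bigvee\{\gamma_{(\kappa',a')}:(\kappa',a')>z,\ \chi\in a'\},\\
\nu_I&:=\Big(\bigwedge_{\chi\in I}\varepsilon_\chi\land\bigwedge_{\chi\in\Phi\setminus I}(\varepsilon_\chi\imp\varepsilon)\Big)\imp\varepsilon.
\end{align*}
Thus $T\Vdash\varepsilon$ iff $\st(T)>z$. Call $T$ \emph{critical} if it refutes $\varepsilon$ while all its proper subtrees force $\varepsilon$. A critical $T$ forces $\varepsilon_\chi$ iff $\chi\in I(T)$. So it forces the antecedent of $\nu_I$ iff $I(T)=I$. Every tree refuting $\varepsilon$ has a critical subtree. Hence a tree forces $\nu_I$ iff it has no critical subtree $T'$ with $I(T')=I$.

The copying clause never applies to a critical tree, since the tree would then have the same state as one of its proper subtrees. Now put
\[
\gamma_z:=s_\kappa\land\bigwedge_{\lambda\succ\kappa}(s_\lambda\imp\varepsilon)\land
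\bigwedge\{\nu_I: f(\kappa,I)\text{ is undefined or differs from }a\}.
\]

Suppose that $\st(T)\geq z$. Then $T$ forces the first two conjuncts. Every critical subtree $T'$ has state exactly $z$, so $f(\kappa,I(T'))=a$. Hence $T$ forces the third conjunct.

Conversely, suppose that $T\Vdash\gamma_z$. We show $\st(T)\geq z$ by induction on $T$, and may assume $T\nVdash\varepsilon$. The first two conjuncts give $\ell(T)=\kappa$. If $T$ is critical, the third gives $\rho(T)=f(\kappa,I(T))=a$. Otherwise some immediate subtree refutes $\varepsilon$. By the induction hypothesis, all immediate subtrees have state $\geq z$, so this one has state exactly $z$. Then $I(T)=a$, and the copying clause gives $\rho(T)=a$.
\qed
\end{proof}

Let $\theta$ be the substitution $\theta(p):=\bigvee\{\gamma_{(\kappa,a)}:p\in a\}$, for the variables $p\in\Phi$.

\begin{lemma}\label{lem:theta}
For all $\chi\in\Phi$ and all trees $T$ over $K^+$, we have $T\Vdash\theta\chi$ iff $\chi\in\rho(T)$.
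\end{lemma}

\begin{proof}
We repeat the induction of Lemma~\ref{lem:system}(b). Variables are handled by Lemma~\ref{lem:define}. For boxed formulae, (S2) applies because $\rho$ gives runs, and (S3) applies because every run arises from $\rho$.
\qed
\end{proof}

\begin{theorem}\label{thm:complete}
A formula is in $\PL$ iff it is valid in all tree models. Moreover, $\PL$ is decidable.
\end{theorem}

\begin{proof}
Let $\Phi$ be the set of subformulae of $\varphi$. By Lemma~\ref{lem:system}, $\varphi$ fails in a tree model iff it is omitted at the root of a run of some $\Phi$-system. If $\varphi\notin\PL$, Proposition~\ref{prop:canon} provides such a run. Conversely, given such a run, the variable-free formula $\theta\varphi$ fails in a tree model by Lemma~\ref{lem:theta}. Then $\theta\varphi\notin\PL$ by Lemma~\ref{lem:varfree}, so $\varphi\notin\PL$.

To decide $\PL$, it suffices to inspect the finitely many sets of cells, with $\preceq$, $R$ and $V$ defined as for the canonical base. For each of them, the pairs of a label and a type that occur at the root of a run are computed by a finite closure process. So we can check (S3), and whether some run omits $\varphi$.
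\qed
\end{proof}

\section{Craig interpolation fails}\label{sec:fail}

Let $p$ be a variable, and let $q$ and $r$ be two further atoms, each of either sort. Put
\begin{align*}
w&:=\neg r\lor\neg\neg r, &
\varphi_0&:=(p\leftrightarrow w)\land\Box(p\leftrightarrow w),\\
u&:=q\imp w, &
\psi_0&:=\Box((q\imp p)\imp p)\imp\Box(p\lor(p\imp q)).
\end{align*}
The only atom shared by $\varphi_0$ and $\psi_0$ is $p$. Note that $\IPC$ proves $\neg\neg w$, $\neg\neg u$ and $(q\imp u)\imp u$. It does not prove $w$, and by the disjunction property it does not prove $u\lor(u\imp q)$.

\begin{lemma}\label{lem:valid}
$\varphi_0\imp\psi_0\in\PL$.
\end{lemma}

\begin{proof}
It suffices to show that $\Box((q\imp w)\imp w)\imp\Box(w\lor(w\imp q))$ is valid in every tree model. A tree forces $w$ iff all its leaves agree on $r$.

Suppose that $T\in\T$ is over $R(k)$ and refutes $w\lor(w\imp q)$. Then $T$ has a subtree $T_1$ that forces $w$ and refutes $q$. It also has a leaf $T_2$ that disagrees on $r$ with the leaves of $T_1$. By the extension property, some $T'\in\T$ has root label $\ell(T)$ and immediate subtrees $T_1$ and $T_2$. The tree $T'$ refutes $q$ and $w$, while its proper subtrees force $w$. So it refutes $(q\imp w)\imp w$, and $k\nVdash\Box((q\imp w)\imp w)$.
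\qed
\end{proof}

The obstruction to an interpolant is purely modal. By a \emph{normal logic} we mean an extension of $\IPC$ that contains the axiom $\sys K$ and is closed under modus ponens, necessitation and substitution for variables.

\begin{proposition}\label{prop:dich}
Let $L$ be a normal logic, and let $\iota$ be a formula containing no atom except $p$. If $L$ contains $\varphi_0\imp\iota$ and $\iota\imp\psi_0$, then it contains
\[
\Box\Box\bot\imp\neg\neg\Box w\qquad\text{or}\qquad
\Box\Box\bot\imp\neg\neg\Box(u\lor(u\imp q)).
\]
\end{proposition}

\begin{proof}
Put $\alpha:=\Box\Box\bot\land\Box\neg\neg p\land\neg\Box p\land p$. Under the assumption $\Box\bot$, all boxed formulae are equivalent to $\top$. Under the assumption $\neg\neg p$, the set $\{\bot,p,\top\}$ is closed under the connectives up to equivalence. So $\Box\bot\land\neg\neg p$ implies that a given formula $\chi$ in $p$ is equivalent to a fixed one of $\bot$, $p$ and $\top$.

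By normality, $\alpha$ implies that $\Box\chi$ is equivalent to $\Box\bot$, $\Box p$ or $\Box\top$, respectively. It refutes the first two and proves the third. It also proves $p$. Hence $L$ contains $\alpha\imp\neg\iota$ or $\alpha\imp\iota$.

In the first case, $L$ contains $\neg(\alpha\land\varphi_0)$. Substituting $w$ for $p$ gives $\Box\Box\bot\land\neg\Box w\imp\neg w$. As $\neg\neg w$ is a theorem, the first displayed formula follows.

In the second case, $L$ contains $\alpha\imp\psi_0$. Substituting $u$ for $p$ gives
\[
\Box\Box\bot\land\neg\Box u\land u\imp\Box(u\lor(u\imp q)).
\]
Now $\neg\Box(u\lor(u\imp q))$ implies $\neg\Box u$. So, together with $\Box\Box\bot$, it implies $\neg u$. As $\neg\neg u$ is a theorem, the second displayed formula follows.
\qed
\end{proof}

\begin{theorem}[Failure of interpolation]\label{thm:fail}
The implication $\varphi_0\imp\psi_0$ is in $\PL$ but has no interpolant in $\PL$. In particular, the provability logic of $\HA$ does not have Craig interpolation.
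\end{theorem}

\begin{proof}
Take as labels the four subsets of $\{q,r\}$, ordered by inclusion, and a new least label $0$. Let $R(0)$ consist of the four subsets, and let $R$ be otherwise empty. Let $V(0)=\emptyset$, and let $V$ assign to each subset the parameters in it.

In the full model, every finite tree-shaped $\IPC$-model on $q$ and $r$ appears as a tree over $R(0)$. So a one-node tree labelled $0$ forces $\Box\Box\bot$, $\neg\Box w$ and $\neg\Box(u\lor(u\imp q))$. By Theorem~\ref{thm:complete}, neither formula of Proposition~\ref{prop:dich} is in $\PL$.
\qed
\end{proof}

Deductive interpolation fails too. If $\iota$ were derivable from $p\leftrightarrow w$, and $\psi_0$ from $\iota$, using $\PL$, modus ponens and necessitation, then $\iota\land\Box\iota$ would be a Craig interpolant.

Consequently, no sequent calculus for the provability logic of $\HA$ supports Maehara's method of reading interpolants off proofs. For instance, by the theorem of Akbar Tabatabai and Jalali~\cite{AkbJal25}, it has no single-conclusion calculus made of their semi-analytic rules, focused axioms and basic modal rules.

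\section{Uniform interpolation holds over parameters}\label{sec:ui}

We now prove that the shared variable is the only obstacle.

\begin{theorem}[Uniform interpolation]\label{thm:ui}
Given a formula $\varphi$ and a finite set $S$ of parameters, we can compute formulae $\exists_S\varphi$ and $\forall_S\varphi$, with all their atoms in $S$, such that:
\begin{enumerate}[(a)]
\item $\varphi\imp\exists_S\varphi$ and $\forall_S\varphi\imp\varphi$ are in $\PL$;
\item if all atoms shared by $\varphi$ and $\psi$ are in $S$, then $\varphi\imp\psi\in\PL$ implies $\exists_S\varphi\imp\psi\in\PL$, and $\psi\imp\varphi\in\PL$ implies $\psi\imp\forall_S\varphi\in\PL$.
\end{enumerate}
\end{theorem}

The proof first deals with $\Sigma$-formulae, by amalgamating labels. It then handles the propositional structure outside the boxes by Pitts's theorem.

\subsection{Amalgamating labels}

Let $\Phi$ be the set of subformulae of $\varphi$. Let $\Delta_0$ consist of $S$ and those members of $\Phi_\Sigma$ whose atoms are all in $S$. Put
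\[
\Delta_{i+1}:=\Delta_i\cup\{\Box\beta(\pi):\pi\text{ is a reduced $\Delta_i$-pattern}\},
\qquad n:=2^{|\Phi|+1}+1.
\]
These sets are finite, and their atoms are in $S$. For labels $m$ and $k$ of two tree models, write $m\approx_ik$ if they force the same members of $\Delta_i$. Lemma~\ref{lem:pattern} gives the following, and its converse with $m$ and $k$ exchanged.

\begin{quote}
\emph{Transfer.} If $m\approx_{i+1}k$, then any tree over $R(m)$, with label $m_x$ at node $x$, can be relabelled to a tree over $R(k)$ with labels $k_x\approx_im_x$.
\end{quote}

The next proof adapts Visser's witnessing triples for $\sys{GL}$~\cite{Vis96}. Whole trees take the place of single successors, and the size of a cell measures progress.

\begin{lemma}[Amalgamation]\label{lem:amalg}
Let $\Psi$ be finite and closed under subformulae, and suppose that all atoms in $\Phi\cap\Psi$ are in $S$. If $\hat m\approx_n\hat k$, then some label of some tree model agrees with $\hat m$ on $\Phi_\Sigma$ and with $\hat k$ on $\Psi_\Sigma$.
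\end{lemma}

\begin{proof}
Let $\hat m$ belong to the model $(K,\T)$ and $\hat k$ to $(K',\T')$. By Lemma~\ref{lem:system}(a), we have a $\Phi$-system $m\mapsto X_m$ on $K$ and a $\Psi$-system $k\mapsto Z_k$ on $K'$. Call a pair $(X,k)$, with $k\in K'$, \emph{good} if:
\begin{enumerate}[(G1)]
\item there is $m\in K$ with $X_m=X$ and $m\approx_{2|X|}k$;
\item there are $m_0\in K$ and $k_0\preceq k$ with $X_{m_0}=X$ and $m_0\approx_{2|X|+1}k_0$.
\end{enumerate}
If $m\approx_{2|X_m|+1}k$, then $m$ and $k$ witness both conditions for $(X_m,k)$. In particular, $(X_{\hat m},\hat k)$ is good.

Let $K''$ be the set of good pairs, with
\begin{align*}
(X,k)\preceq(X',k')&\quad\text{iff}\quad X\supseteq X'\text{ and }k\preceq k',\\
(X,k)\mathrel R(X',k')&\quad\text{iff}\quad X\sees X'\text{ and }k\mathrel Rk'.
\end{align*}
Let $V(X,k)$ consist of the parameters in $b(X)$ and those in $V(k)\setminus\Phi$. This is a base. By (G1), $b(X)$ and $V(k)$ agree on $S\cap\Phi$. Hence both assignments $(X,k)\mapsto X$ and $(X,k)\mapsto Z_k$ satisfy (S1) and (S2), for $\Phi$ and $\Psi$ respectively. We check (S3) at a good pair $(X,k)$.

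\smallskip\noindent\textbf{(I) The $\Psi$-side.}
It suffices to lift an arbitrary tree over $R(k)$, with labels $k_x$, to a tree over $R(X,k)$ with the same second components. Take $m_0$ and $k_0$ from (G2). The tree is over $R(k_0)$, so Transfer relabels it to a tree over $R(m_0)$ with $m_x\approx_{2|X|}k_x$. We have $X\sees X_{m_x}$ for every node $x$.

If $X_{m_x}=X$, then $(X_{m_x},k_x)$ is good: $m_x$ witnesses (G1), while $m_0$ and $k_0$ still witness (G2). Otherwise $2|X_{m_x}|+1\leq2|X|$, so the pair is again good. These pairs form the required lift.

\smallskip\noindent\textbf{(II) The $\Phi$-side.}
Let $\Box\chi\in\Phi\setminus b(X)$, and take $m$ from (G1). Among the trees in $\T$ over $R(m)$ that refute $\chi$, choose $T$ with a maximal root label. By maximality, this label forces $\Box\chi$. So every label $m_x$ of $T$ satisfies $X\sees X_{m_x}$ and $X_{m_x}\neq X$.

Transfer relabels $T$ to a tree over $R(k)$ with $k_x\approx_{2|X|-1}m_x$. Since $2|X_{m_x}|+1\leq2|X|-1$, all pairs $(X_{m_x},k_x)$ are good. They form a tree over $R(X,k)$. The types of the subtrees of $T$ give a run on it that omits $\chi$ at the root.

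\smallskip
Lemma~\ref{lem:system}(b) now yields tree models $(K'',\T_1)$ and $(K'',\T_2)$, decorated with the variables of $\Phi$ and of $\Psi$ respectively. These two sets of variables are disjoint. Let $\T''$ consist of the trees decorated with both sets whose two restrictions lie in $\T_1$ and $\T_2$.

The set $\T''$ has the extension property, because the two decorations of a new root can be chosen independently. Every tree over $K''$ has a decoration in each $\T_i$, so both restriction maps are onto. By induction on formulae, they preserve and reflect forcing of $\Phi$ and of $\Psi$ respectively. Hence $(X_{\hat m},\hat k)$ is the required label.
\qed
\end{proof}

The last step is where a shared variable would break the argument: the two models might demand different values for it at the new root. Lemma~\ref{lem:valid} exploits such a conflict.

\subsection{Reduction to Pitts's theorem}

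Let $\Lambda$ be a finite set of $\Sigma$-formulae. Call $a\subseteq\Lambda$ \emph{attained} if some label of some tree model forces exactly the members $a$ of $\Lambda$. Put
\[
\tau_\Lambda:=\bigwedge\Big\{\bigwedge a\imp\bigvee(\Lambda\setminus a):a\subseteq\Lambda\text{ is not attained}\Big\}.
\]
By Theorem~\ref{thm:complete}, $\tau_\Lambda$ is in $\PL$ and is computable from $\Lambda$. A rooted $\IPC$-model forces $\tau_\Lambda$ iff every node forces an attained subset of $\Lambda$.

\begin{lemma}\label{lem:outer}
If $\Lambda$ contains the outermost $\Sigma$-subformulae of $\chi$, then $\chi\in\PL$ iff $\IPC\vdash\tau_\Lambda\imp\chi$.
\end{lemma}

\begin{proof}
The direction from right to left is clear. For the other, let $T$ be a finite tree-shaped $\IPC$-model that forces $\tau_\Lambda$ and refutes $\chi$.

For each attained $a$, choose a tree model with a label $k_a$ attaining it. Take the disjoint union of their bases, and add the attained sets as new labels, ordered by inclusion. For a new label $a$ and an old label $l$, put both $a\preceq l$ and $a\mathrel Rl$ iff $k_{a'}\mathrel Rl$ for some attained $a'\supseteq a$. Let $V(a)$ be the set of parameters in $a$. This is a base.

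Admit a decorated tree if each of its subtrees with an old root label belongs to the corresponding old model. This gives a tree model, as a new root with a new label can be given the empty decoration. Forcing at old trees is unchanged.

If $\Box\delta\in a$, then every $k_{a'}$ with $a'\supseteq a$ forces $\Box\delta$, so $a\Vdash\Box\delta$. If $\Box\delta\in\Lambda\setminus a$, then $a\nVdash\Box\delta$ because $R(k_a)\subseteq R(a)$. So $a$ forces exactly the members $a$ of $\Lambda$. Label each node of $T$ by the subset of $\Lambda$ that it forces, and keep its variables as decoration. The result is an admitted tree refuting $\chi$, so $\chi\notin\PL$ by Theorem~\ref{thm:complete}.
\qed
\end{proof}

Pitts's theorem~\cite{Pit92} states that for every $\IPC$-formula $\chi$ and finite set $\Delta$ of letters, one can compute $\mathsf E_\Delta\chi$ and $\mathsf A_\Delta\chi$ with letters in $\Delta$ that satisfy (a) and (b) of Theorem~\ref{thm:ui} for $\IPC$.

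\begin{proof}[of Theorem~\ref{thm:ui}]
Put $\Delta:=\Delta_n$ and $\Lambda:=\Phi_\Sigma\cup\Delta$. Reading $\Sigma$-formulae as letters, define
\[
\exists_S\varphi:=\mathsf E_\Delta(\tau_\Lambda\land\varphi),\qquad
\forall_S\varphi:=\mathsf A_\Delta(\tau_\Lambda\imp\varphi).
\]
Their atoms are in $S$, and (a) holds because $\tau_\Lambda\in\PL$.

For (b), let $\Psi$ be the closure of $\{\psi\}\cup\Delta$ under subformulae, and put $\Lambda':=\Psi_\Sigma$. Every member of $\Phi\cap\Psi$ has all its atoms in $S$. So $\Phi$ and $\Psi$ share no variable, and $\Lambda\cap\Lambda'=\Delta$ by the choice of $\Delta_0$.

Suppose that $a\subseteq\Lambda\cup\Lambda'$ has attained restrictions to both $\Lambda$ and $\Lambda'$. The two attaining labels agree on $\Delta_n$, so $a$ is attained by Lemma~\ref{lem:amalg}. Therefore
\[
\IPC\vdash\tau_\Lambda\land\tau_{\Lambda'}\imp\tau_{\Lambda\cup\Lambda'}.
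\]

If $\varphi\imp\psi\in\PL$, then Lemma~\ref{lem:outer} gives $\IPC\vdash(\tau_\Lambda\land\varphi)\imp(\tau_{\Lambda'}\imp\psi)$. The letters shared by the two sides are in $\Delta$. So $\IPC\vdash\exists_S\varphi\imp(\tau_{\Lambda'}\imp\psi)$, and $\exists_S\varphi\imp\psi\in\PL$.

If $\psi\imp\varphi\in\PL$, then likewise $\IPC\vdash(\tau_{\Lambda'}\land\psi)\imp(\tau_\Lambda\imp\varphi)$. So $\IPC\vdash(\tau_{\Lambda'}\land\psi)\imp\forall_S\varphi$, and $\psi\imp\forall_S\varphi\in\PL$.
\qed
\end{proof}

Restricting to variable-free formulae, and then to $S=\emptyset$, we obtain the following.

\begin{corollary}
The $\Sigma_1$-provability logic of $\HA$ has effective uniform interpolation. In the provability logic of $\HA$, every implication whose sides share no variable has a closed interpolant.
\end{corollary}

\section{The true provability logic of $\HA$}\label{sec:true}

One might hope to recover interpolants by allowing all true principles of provability. We first determine these principles, and then show that they do not help. As in Solovay's classical proof~\cite{Sol76}, reflection is obtained from a long chain of labels.

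\begin{lemma}\label{lem:chain}
For every $\varphi\in\PLS$ there is a number $m$ with the following property. If $L_0,\dots,L_m$ are one-node trees of a tree model, and $\ell(L_i)\mathrel R\ell(L_j)$ whenever $j<i$, then some $L_i$ forces $\varphi$.
\end{lemma}

\begin{proof}
The formula $\varphi$ follows by modus ponens from $\PL$, excluded middle, and some number $m$ of instances $\Box\chi\imp\chi$. Every $L_i$ forces $\PL$ and excluded middle. If $\Box\chi\imp\chi$ fails at $L_i$, then $L_i\Vdash\Box\chi$, so $L_j\Vdash\chi$ for all $j<i$. Hence each instance fails at no more than one of the $m+1$ trees.
\qed
\end{proof}

\begin{theorem}[Solovay's second theorem for $\HA$]\label{thm:true}
$\TPL=\PLS$, and this set is decidable.
\end{theorem}

\begin{proof}
Let $\Phi$ be the set of subformulae of $\varphi$, and consider the condition:
\begin{quote}
$(\dagger)$ some $\Phi$-system has a label $k$ with $X_k\sees X_k$, and a basic type $t$ of $X_k$ that fits $\Phi$ and omits $\varphi$.
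\end{quote}

Suppose that $\varphi\notin\PLS$. Take a prime $\Pi\supseteq\PLS$ omitting $\varphi$, and let $\Omega:=\Box^{-1}\Pi$. This theory is stable. We have $\Omega\subseteq\Pi$ by reflection, and $\Omega_\Sigma=\Pi_\Sigma$ because $\sigma\imp\Box\sigma\in\PL$.

If $\chi\lor\delta\in\Omega$, then $\Box\chi\lor\Box\delta\in\Omega\subseteq\Pi$ by (P2) and (P3). So $\chi\in\Omega$ or $\delta\in\Omega$, and $\Omega$ is prime. Also, $\Box\chi\in\Omega$ implies $\chi\in\Omega$, so $X(\Omega)\sees X(\Omega)$. The type $\Pi\cap\Phi$ is basic in $X(\Omega)$, and it fits $\Phi$ by excluded middle. Thus the system on the canonical base satisfies $(\dagger)$.

Now assume $(\dagger)$. Take $K^+$, $\rho$ and $\theta$ from Section~\ref{sec:subst}, and let $\kappa:=(k,t)$. Given any $m$, extend $K^+$ by new labels $e_0,\dots,e_m$ with $V(e_i):=V(\kappa)$. Let the labels strictly above $e_i$ be the $e_j$ with $j<i$ and all $\lambda\succeq\kappa$, and let these also form $R(e_i)$. This is a base.

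For a tree $T$ over it, define $\rho(T)$ by first replacing every $e_i$ by $\kappa$. This replacement does not affect box-free formulae. So the induction of Lemma~\ref{lem:theta} still gives $T\Vdash\theta\chi$ iff $\chi\in\rho(T)$, once we check boxed formulae at $e_i$. Every tree $T'$ over $R(e_i)$ has $\rho(T')\in X_k$. If $\Box\chi\in b(X_k)$, then $\chi\in\rho(T')$ because $X_k\sees X_k$. If $\Box\chi\in\Phi\setminus b(X_k)$, then there is a counterexample to $\chi$ over $R(\kappa)\subseteq R(e_i)$.

The one-node tree labelled $e_i$ receives the type $f(\kappa,\Phi)=t$, so it refutes $\theta\varphi$. As $m$ was arbitrary, $\theta\varphi\notin\PLS$ by Lemma~\ref{lem:chain}. Since $\theta\varphi$ is variable-free, Theorem~\ref{thm:hard} gives $\theta\varphi\notin\TPL$. Hence $\varphi\notin\TPL$.

As $\PLS\subseteq\TPL$, the conditions $\varphi\notin\PLS$, $(\dagger)$ and $\varphi\notin\TPL$ are equivalent. We can decide $(\dagger)$ by inspecting sets of cells, as in Theorem~\ref{thm:complete}.
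\qed
\end{proof}

For the last theorem, let $q$ and $r$ in $\varphi_0$ and $\psi_0$ be variables.

\begin{theorem}\label{thm:failtrue}
There is no formula $\iota$ containing no atom except $p$ such that $\varphi_0\imp\iota$ and $\iota\imp\psi_0$ are both in $\TPL$. Hence Craig interpolation fails for every logic between the provability logic and the true provability logic of $\HA$.
\end{theorem}

\begin{proof}
Suppose that $\iota(p)$ is such a formula. Substituting $w$ and $u$ for $p$, we find that
\[
\iota(w)\land\big(\iota(u)\imp\Box(u\lor(u\imp q))\big)
\]
is in $\TPL=\PLS$. Let $m$ be given by Lemma~\ref{lem:chain} for this formula. Consider the full model on the chain $e_{m+1}\prec\dots\prec e_0$, with $R={\prec}$ and $V$ empty. Some one-node tree $L$ with label $e_i$, $i\geq1$, forces the displayed formula. An $\IPC$-countermodel to $u\lor(u\imp q)$, labelled $e_0$ throughout, shows that $e_i\nVdash\Box(u\lor(u\imp q))$. So $L$ forces $\iota(w)$ and refutes $\iota(u)$. We show that this is impossible.

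Let $\mathcal D$ be the tree model on the same chain that consists of all trees decorated with $p$ alone and having $p$ at every leaf. For $\chi\in\{w,u\}$ and $T$ in the full model, let $T^\chi$ have the same labels as $T$, and have $p$ exactly where $\chi$ is forced. Then $T^\chi\in\mathcal D$, because $\neg\neg\chi$ is a theorem. We claim that for every formula $\delta(p)$,
\[
T\Vdash\delta(\chi)\quad\text{iff}\quad T^\chi\Vdash\delta(p)\text{ in }\mathcal D.
\]

In the induction on $\delta$, only the case of $\Box$ needs an argument. For each $D\in\mathcal D$, we need a tree $T$ with the same root label such that $T^\chi$ and $D$ force the same formulae. Make $q$ true everywhere, so that $u$ and $w$ agree. If the root of $D$ has $p$, make $r$ false everywhere. Otherwise, duplicate each maximal subtree forcing $p$, make $r$ true throughout one copy of each, and make $r$ false elsewhere.

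In both cases, the leaves above a node agree on $r$ exactly when that node has $p$. So $T^\chi$ is $D$ with some subtrees duplicated, which does not affect forcing. This proves the claim.

Since $L^w=L^u$, the tree $L$ forces $\iota(w)$ iff it forces $\iota(u)$, a contradiction.
\qed
\end{proof}

\section{Conclusion}

For provability in $\HA$, interpolation depends on what is shared. Shared $\Sigma_1$-sentences always admit uniform interpolants, whereas a single arbitrary sentence can rule out any interpolant. So the programme of~\cite{SGGI23} has a positive answer for the $\Sigma_1$-provability logic of $\HA$ and a negative one for its full provability logic. The same tree models show that the true provability logic arises from the provability logic by adding reflection and excluded middle.

Several questions remain. Our uniform interpolants are obtained semantically and are very large. It would be interesting to compute them from a strongly terminating calculus for the $\Sigma_1$-provability logic, as was done for $\iSL$ in~\cite{FGGS24}. We also do not know whether it is decidable if a given implication of $\PL$ has an interpolant, or whether some natural decidable extension of the language supplies the missing ones.

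\appendix
\section*{Appendix}

We recall the argument of de Jongh and Visser for Theorem~\ref{thm:pres}, since we use that theorem with atoms of both sorts.

Let $\HA_n$ be $\HA$ with induction restricted to $\Sigma_1$-formulae and formulae with code below $n$, and let $\Box_n$ be its provability predicate. For a sentence $H$, the \emph{de Jongh translation} $[H]_n$ fixes atomic formulae, commutes with $\land$, $\lor$ and $\exists$, and satisfies
\begin{align*}
[H]_n(A\imp B)&=([H]_nA\imp[H]_nB)\land\Box_n(H\imp(A\imp B)),\\
[H]_n\forall xA&=\forall x[H]_nA\land\Box_n(H\imp\forall xA).
\end{align*}
The following facts are verifiable in $\HA$, for all $n$ and all $\Sigma_1$-sentences $S$ and $S'$~\cite{Vis02,LitVis18}.
\begin{enumerate}[(i)]
\item $\HA\vdash\Box_nA\imp A$.
\item $\HA\vdash[H]_nA\imp\Box_n(H\imp A)$ and $\HA\vdash[H]_nS\leftrightarrow S$.
\item If $\HA_n\vdash A$ then $\HA\vdash[H]_nA$.
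\item If $\HA\vdash S\imp\neg\neg S'$ then $\HA\vdash S\imp S'$.
\end{enumerate}

\begin{proof}[of Theorem~\ref{thm:pres}]
We identify formulae with their realisations and reason in $\HA$. For (P1), take $S=\top$. For the second half of (P2), replace $S$ by $S\land\sigma$. For (P3), a proof of $S\imp\varphi$ gives one of $\Box S\imp\Box\varphi$, and $S\imp\Box S$ is provable.

For the first half of (P2), suppose that $\HA_n\vdash S\imp\varphi\lor\chi$. By (ii) and (iii) with $H=\top$, we get $\HA\vdash S\imp\Box_n\varphi\lor\Box_n\chi$. The sentence $\Box_n\varphi$ is $\Sigma_1$ and provably implies $\varphi$, so it provably implies $\psi$. Using (i) for $\chi$, we obtain $\HA\vdash S\imp\psi\lor\chi$.

For (P4), suppose that $\HA_n\vdash S\imp(\eta\imp\varepsilon)$. By (ii) and (iii),
\[
\HA\vdash S\land[\eta]_n\eta\imp[\eta]_n\varepsilon.
\]
Let $S'$ be the disjunction of those $\varepsilon_j$ that are $\Sigma$-formulae and of the sentences $\Box_n(\eta\imp\varepsilon_j)$ for the other $\varepsilon_j$. It is equivalent to a $\Sigma_1$-sentence, and $\HA\vdash[\eta]_n\varepsilon\imp S'$ by (ii).

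Now $[\eta]_n\eta$ is $([\eta]_n\varepsilon\imp[\eta]_n\delta)\land\Box_n(\eta\imp\eta)$, so it provably follows from $\neg S'$. Hence $\HA\vdash S\imp\neg\neg S'$. By (iv) and (i), $\HA\vdash S\imp\bigvee_j\varepsilon_j'$.
\qed
\end{proof}

\end{document}
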